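\documentclass[11pt,reqno]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\av}[1]{\operatorname{Av}\big[#1\big]}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\title[Sharp asymptotics for symmetric cooperative motion]{Edgeworth expansion and edge asymptotics for symmetric cooperative motion}
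\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Symmetric cooperative motion with $m$ helpers is known to converge, after rescaling, to the ZKB (Barenblatt) profile of the porous medium equation. We determine the error in this approximation for every $m>0$, in every dimension $d$, and for every symmetric finite-range step law. Under a polynomial tail bound on the initial law, we prove a local Edgeworth expansion inside the support of the profile, and convergence at its boundary to a lattice travelling wave with a doubly exponential tail. The total variation error is then of exact order $n^{-\kappa/(dm+2)}$, where $\kappa=\min(2,1+1/m)$, and we identify its leading term. In one dimension, for initial laws with a finite mean, this rate holds if and only if $\P(|X_0|>u)=O(u^{-\kappa})$, and no initial law gives a faster one.
\end{abstract}

\maketitle

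\section{Introduction}\label{s.intro}
\subsection{Description of the model and the main results.}
A cooperative motion is a random walk which may only move when $m$ independent copies of itself share its position. Let $\La\subset\R^d$ be a lattice of covolume $|\La|$. Let $E$ be a symmetric random vector with identity covariance matrix, whose support is finite and generates $\La$. (A linear change of coordinates brings any symmetric finite-range step law generating $\Z^d$ to this form.) Given $m>0$ and a law $\mu$ on $\La$, let $(X_n,n\ge0)$ be the Markov chain with $X_0\sim\mu$ which, when at $x$ at time $n$, adds an independent copy of $E$ with probability $\P(X_n=x)^m$, and otherwise stays at $x$. The functions $p^n(x):=\P(X_n=x)$ satisfy
\begin{equation}\label{e.rde}
p^{n+1}=p^n+L\big((p^n)^{m+1}\big),\qquad Lh(x):=\Ex h(x+E)-h(x).
\end{equation}
The case $\La=\Z$, $E=\pm1$ is the process $\mathrm{SCM}(m,\mu)$ of Addario-Berry, Beckman and Lin \cite{ABL}.

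Equation \eqref{e.rde} discretizes the porous medium equation $u_t=\frac12\Delta u^{m+1}$. With $\alpha:=1/(dm+2)$ and $\beta:=1/m$, the ZKB solution of that equation is
\[
U(x,t):=R^{-d}f(x/R),\qquad f(\xi):=b(1-|\xi|^2)_+^{\beta},\qquad R=R_t:=at^\alpha,
\]
where $b$ is fixed by $\int f=|\La|$, and $a^{dm+2}=(m+1)b^m/(m\alpha)$. The main theorem of \cite{ABL} says that for $\mathrm{SCM}(m,\mu)$, the variable $X_n/R_n$ converges in distribution to the centred Beta law with density $f$.

Our aim is to find the error in this approximation. Write $\bar x:=\Ex X_0$ and
\[
D_n:=\sum_{x\in\La}\big|\P(X_n=x)-U(x-\bar x,n)\big|,\qquad \kappa:=\min\Big(2,1+\frac1m\Big).
\]
The first result covers the setting of \cite{ABL}.

\begin{thm}\label{t.main}
Let $d=1$, $m>0$ and $\Ex|X_0|<\infty$. Then
\[
D_n=O\big(n^{-\kappa/(m+2)}\big)\quad\text{if and only if}\quad \P(|X_0|>u)=O(u^{-\kappa}),
\]
and there is no $\mu$ for which $D_n=o(n^{-\kappa/(m+2)})$. If $\P(|X_0|>u)=o(u^{-\kappa})$, then $D_n$ obeys the asymptotic formula \eqref{e.tv} below.
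\end{thm}

The two exponents in $\kappa$ come from the interior and the boundary of the support of $U$. The next two theorems describe these regions pointwise, in all dimensions, under the assumption
\begin{equation}\label{e.tail}
\mu(x)=O(|x|^{-\gamma})\quad\text{for some }\gamma>d+\max(2,\beta).
\end{equation}
To a site $x$ and a time $n$ we associate
\[
\xi:=\frac{x-\bar x}{R_n},\qquad \theta:=\frac{x-\bar x}{|x-\bar x|},\qquad y:=R_n-|x-\bar x|.
\]
Thus $y$ is the signed distance to the free boundary, with no rescaling.

\begin{thm}[Edgeworth expansion]\label{t.bulk}
Assume \eqref{e.tail}, and let $0<\eta<\min(1,\beta,dm,\gamma-d-2)$. Then, uniformly over $n\geq 1$ and $x\in\La$ with $y\ge1$,
\[
\P(X_n=x)=R_n^{-d}f(\xi)+R_n^{-d-2}f_1(\xi)+O\big(R_n^{-d}f(\xi)\,y^{-2-\eta}\big).
\]
The function $f_1$, defined in Lemma~\ref{l.corr}, is smooth in the open unit ball, is not identically zero, and is $O((1-|\xi|^2)^{\beta-2})$. It depends on $\mu$ only through the traceless part of the covariance matrix; in particular it does not depend on $\mu$ when $d=1$.
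\end{thm}

For bounded $y$ the probabilities are of order $\ve_n:=2^\beta bR_n^{-d-\beta}$, and $U$ has to be replaced by a different profile. Set $\omega:=(\beta+1)/2$, and let $r_\theta$ be the largest value of $\theta\cdot E$.

\begin{thm}[Edge profile]\label{t.edge}
For each unit vector $\theta$ there is exactly one nonnegative $w=w_\theta\in C^1(\R)$ which decays at least exponentially at $-\infty$ and satisfies
\begin{equation}\label{e.wave}
\omega w'(y)=\Ex\, w(y+\theta\cdot E)^{m+1}-w(y)^{m+1},\qquad w(y)=y^\beta+O(y^{\beta-2})\ \text{ as }y\to\infty.
\end{equation}
It is positive and jointly continuous in $(\theta,y)$, and $\log(1/w_\theta(y))\asymp(m+1)^{|y|/r_\theta}$ as $y\to-\infty$. If \eqref{e.tail} holds, then for some $\delta>0$,
\begin{equation}\label{e.edge}
\sup_{x\in\La:\ y\le R_n^\delta}\big|\ve_n^{-1}\P(X_n=x)-w_\theta(y)\big|=O(R_n^{-\delta}).
\end{equation}
\end{thm}

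So the front is located to within $o(1)$ lattice spacings, and it remembers only the mean of $\mu$.

\begin{cor}\label{c.rates}
If \eqref{e.tail} holds, then $\sup_x|\P(X_n=x)-U(x-\bar x,n)|\asymp R_n^{-d-\min(2,\beta)}$ as $n\to\infty$, and
\begin{equation}\label{e.tv}
R_n^{\kappa}D_n=\ind_{\{m\le1\}}\frac1{|\La|}\int_{|\xi|<1}|f_1|\,d\xi+\ind_{\{m\ge1\}}\,2^\beta b\,\Theta_n+o(1).
\end{equation}
Here $\Theta_n:=|\La|^{-1}\int_{S^{d-1}}\int_\R|w_\theta(y)-y_+^\beta|\,dy\,d\theta$ if $d\ge2$. If $d=1$, then $\Theta_n:=\Theta(R_n+\bar x)+\Theta(R_n-\bar x)$, where $\Theta(u):=\sum_{x\in\La}|w_1(u-x)-(u-x)_+^\beta|$ is periodic. The main term in \eqref{e.tv} is bounded away from $0$ and $\infty$.
\end{cor}

For instance, for the symmetric hipster random walk ($d=m=1$) started from a point, $D_n\asymp n^{-2/3}$.

\subsection{The main ideas, related work, and an outline.}
Distributional convergence was first proved for $d=m=1$ in \cite{HRW}, and then for $d=1$ and all $m>0$ in \cite{ABL}. Addario-Berry, Barill, Cairns and Lin \cite{ABCL} treat $d>1$ and $m\ge1$, with nearest-neighbour steps and a deterministic starting point. They prove convergence of the rescaled mass function in $L^1_{\mathrm{loc}}$ by a compactness argument, together with the bound $p^n=O(R_n^{-d})$ and exponential tails on the scale $R_n$. Morfe \cite{Morfe} and Chen, Duquesne and Shi \cite{CDS} prove limit theorems for related recursive distributional equations. For the porous medium equation itself, higher-order asymptotics are due to Angenent \cite{Ang} and Seis \cite{Seis}, and numerical interfaces are estimated in \cite{HL}. The wave $w_\theta$, and the part of $f_1$ which does not depend on $\mu$, are lattice effects and do not appear in the continuum equation.

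The proof in \cite{ABL} sums \eqref{e.rde} once and compares distribution functions. We invert $L$ instead, and compare potentials. This idea is classical for the porous medium equation (see Pierre \cite{Pierre} and \cite{Vaz}), and on the lattice it resembles the odometer method of Levine and Peres \cite{LP}. Our main task is to build barriers for the potential which are accurate beyond the Edgeworth term, and which remain valid across the free boundary. Theorem~\ref{t.bulk} then follows by freezing coefficients. Theorem~\ref{t.edge} follows from a quantitative version of the sliding method \cite{BN}, which also constructs the wave.

Section~\ref{s.frame} sets up the comparison principles, and Section~\ref{s.zkb} constructs $f_1$. Sections~\ref{s.bulk} and~\ref{s.edge} prove Theorems~\ref{t.bulk} and~\ref{t.edge} and Corollary~\ref{c.rates}. Section~\ref{s.relax} removes \eqref{e.tail} in one dimension and proves Theorem~\ref{t.main}. Section~\ref{s.ext} discusses the hypotheses. Two estimates for linear random walks are proved in the appendix.

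\subsection{Definitions and notation.}
From now on we translate so that $\bar x=0$; sites $x$ belong to a translate of $\La$. We write $q$ for the law of $E$, $r:=\max|E|$, and $\langle\cdot,\cdot\rangle$ for the $\ell^2$ pairing. Positive constants $c,C$ may change from line to line. We put $s:=1-|\xi|^2$, so that $y\asymp Rs$ when $|x|<R$, and $\dot R:=\alpha R/t\asymp R^{-dm-1}$. The definitions give
\begin{equation}\label{e.ids}
(m+1)U^m=m\alpha R^2s_+/t\asymp\dot R\,y_+,\qquad U=\ve\, y_+^\beta\big(1-\tfrac{y}{2R}\big)^\beta,\qquad \dot R=\omega\ve^m .
\end{equation}
Finally, $\cQ:=\frac1{24}\Ex(E\cdot\nabla)^4$. By symmetry of $E$, Taylor's formula gives $L=\frac12\Delta+\cQ$ up to an error controlled by sixth derivatives.

\section{The comparison framework}\label{s.frame}
\subsection{Monotonicity.}
Let $p_*:=(2m+2)^{-1/m}$. Define $\vp(u):=u_+^{m+1}$ for $u\le p_*$, and continue $\vp$ affinely with slope $\frac12$. Then $\vp$ is convex and $0\le\vp'\le\frac12$. Hence the map $\cS p:=p+L\vp(p)$ preserves order. If $u=p-p'$ and $F=\vp(p)-\vp(p')$, then
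\begin{equation}\label{e.kato}
|\cS p-\cS p'|\le|u|+L|F|,
\end{equation}
so $\cS$ is an $\ell^1$ contraction. Once $\|p^n\|_\infty\le p_*$, we have $p^{n+1}=\cS p^n$, and $\|p^n\|_\infty$ is nonincreasing from then on.

\begin{lemma}\label{l.relax}
For every initial law, $\|p^n\|_\infty\to0$.
\end{lemma}
\begin{proof}
Let $k:=-\sum_{j<J}q^{*j}$, so that $Lk=\delta_0-q^{*J}$. The numbers $I_n:=\langle p^n,k*p^n\rangle$ lie in $[-J,0]$, and
\[
I_{n+1}-I_n=\big\langle p^{n}+p^{n+1},(\delta_0-q^{*J})*(p^n)^{m+1}\big\rangle\ge\|p^n\|_\infty^{m+2}-2\|q^{*J}\|_\infty .
\]
Since $\|q^{*J}\|_\infty\to0$ as $J\to\infty$, we get $\liminf\|p^n\|_\infty=0$. Eventual monotonicity finishes the proof.
\end{proof}

Let $g$ be the even solution of $Lg=\delta_0$ given by Lemma~\ref{l.green}. Once $p^n\le p_*$, the potential $G^n:=g*p^n$ satisfies
\begin{equation}\label{e.pot}
LG^n=p^n,\qquad G^{n+1}=G^n+\vp(LG^n).
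\end{equation}
The value of $G+\vp(LG)$ at $x$ is a nondecreasing function of the values of $G$ within distance $r$ of $x$. We speak of supersolutions and subsolutions when the second equality in \eqref{e.pot} is replaced by $\ge$ and $\le$, respectively.

\subsection{Separating the tail of the initial law.}\label{ss.tail}
Until the end of Section~\ref{s.edge} we assume \eqref{e.tail} and fix $\eta$ as in Theorem~\ref{t.bulk}. For $1\le y\le R$ we then have
\begin{equation}\label{e.small}
R^{-\gamma}\le CUy^{-2-\eta},\qquad \dot R/y\le Cy^{-2-\eta}.
\end{equation}
Finitely many steps of \eqref{e.rde} preserve \eqref{e.tail} and the mean, and add a multiple of the identity to the covariance. By Lemma~\ref{l.relax} we may therefore assume that $\mu\le p_*$. We also relabel time so that $p^{n_0}=\mu$, where $n_0$ is a large integer to be chosen in Proposition~\ref{p.pot}. Constants introduced before that choice do not depend on $n_0$. A bounded shift of time changes $y$ by $O(\dot R)$, and for $y\geq 1$ it changes $U$ by $O(U\dot R/y)$. By \eqref{e.small} it does not affect Theorem~\ref{t.bulk}. Nor does it affect \eqref{e.edge} for small $\delta$, since $w_\theta'$ has polynomial growth by \eqref{e.wave}.

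Mass which starts far away diffuses a little before the front reaches it. To account for this, let $O_n:=\{|x|>R_n/2\}$ and define
\[
\mu^{n_0}:=\mu,\qquad \mu^{n+1}:=\mu^n+L\big(\ind_{O_n}\vp(\mu^n)\big),\qquad W^n:=G^n-g*\mu^n .
\]
Then
\begin{equation}\label{e.W}
p^n=\mu^n+LW^n,\qquad W^{n+1}-W^n=\vp(p^n)-\ind_{O_n}\vp(\mu^n).
\end{equation}

\begin{lemma}\label{l.frozen}
If $n_0$ is large, then $W^n\ge0$ and $\mu^n(x)\le C(1+|x|)^{-\gamma}$ for all $n\ge n_0$. Each $\mu^n$ is a probability law with mean zero, whose covariance has the same traceless part as that of $\mu$.
\end{lemma}
\begin{proof}
On $O_n$ we have $\mu^{n+1}=\cS(\ind_{O_n}\mu^n)$. By induction $\mu^n\le p^n$ on $O_n$, so $W^n\ge0$.

Put $B_n(x):=C_0|x|^{-\gamma}(1+n|x|^{-dm-2})$, with $C_0$ such that $\mu\le C_0|x|^{-\gamma}$. On $O_n$ we have $B_n\asymp|x|^{-\gamma}$ and $L\vp(B_n)=O(|x|^{-\gamma(m+1)-2})$. Since $\gamma>d$, the latter is at most $B_{n+1}-B_n$ when $n_0$ is large. By induction $\mu^{n+1}\le B_{n+1}$ on $O_n$. A site outside $O_n$ gains mass only while $|x|\le R_n/2<|x|+r$. This lasts $O(|x|^{dm+1})$ steps, each contributing $O(|x|^{-\gamma(m+1)})$. As $\gamma m>dm+1$, the bound on $\mu^n$ follows. The statement on moments follows by summation by parts.
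\end{proof}

\section{The ZKB solution and its lattice correction}\label{s.zkb}
\subsection{The potential of the ZKB solution.}
Let $\Ga_0$ be the multiple of $|x|^{2-d}$ (of $\log|x|$ if $d=2$) with $\frac12\Delta\Ga_0=|\La|\delta_0$. Let $\Ga_*$ solve $\frac12\Delta\Ga_*=\Ga_0$; we take a multiple of $|x|^{4-d}$, plus a multiple of $|x|^{4-d}\log|x|$ if $d\in\{2,4\}$. With $S$ the covariance matrix of $\mu$, set
\[
\Ga_1:=-\cQ\Ga_*+\tfrac12\sum_{i,j}S_{ij}\partial_i\partial_j\Ga_0\quad\text{on }\R^d\setminus\{0\}.
\]
This function is homogeneous of degree $-d$, involves only the traceless part of $S$, and satisfies $\frac12\Delta\Ga_1+\cQ\Ga_0=0$.

Put $\Phi_0:=|\La|^{-1}\Ga_0*f$ and $G_0(\cdot,t):=|\La|^{-1}\Ga_0*U(\cdot,t)$. Then $\frac12\Delta G_0=U$ and $\partial_tG_0=U^{m+1}$, and
\[
V_0:=G_0-\Ga_0=R^{2-d}v_0(x/R),\qquad v_0:=\Phi_0-\Ga_0 .
\]
By Newton's theorem $v_0$ vanishes outside the unit ball. Integrate the radial equation $\frac12\Delta v_0=f$ inwards from the unit sphere. We find that $v_0$ is positive in the punctured ball, and is $s^{\beta+2}$ times a smooth positive function on $\frac12\le|\xi|\le1$. Moreover $V_0\ge c|x|^{2-d}$ for $0<|x|\le R/2$, and
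\begin{equation}\label{e.V0}
V_0=\ve H_0(y)\big(1+O(y/R)\big)\ \text{ for }0<y\le R/2,\qquad H_0(y):=\frac{2y_+^{\beta+2}}{(\beta+1)(\beta+2)}.
\end{equation}
Note that $\frac12H_0''=y_+^\beta$ and $\omega H_0'=(\frac12H_0'')^{m+1}$.

\subsection{The corrector.}
Let $\cA_\lambda:=\frac m2s_+\Delta+\xi\cdot\nabla+\lambda$. By \eqref{e.ids},
\begin{equation}\label{e.lin}
\Big(\partial_t-\frac{m+1}2U^m\Delta\Big)\big[R^{-\lambda}\psi(x/R)\big]=-\frac\alpha tR^{-\lambda}(\cA_\lambda\psi)(\xi).
\end{equation}
In the unit ball, direct computation gives
\begin{equation}\label{e.power}
\cA_\lambda s^\nu=-2m\nu(\beta+1-\nu)|\xi|^2s^{\nu-1}+(\lambda-dm\nu)s^\nu .
\end{equation}
In particular $\cA_\lambda s^{\beta+1}=-(d+dm-\lambda)s^{\beta+1}$. So if $0<\nu<\beta+1$ and $\lambda<d+dm$, then for a large constant $K$,
\begin{equation}\label{e.psi}
\psi_{\nu,\lambda}:=s^\nu+Ks^{\beta+1}\quad\text{satisfies}\quad\cA_\lambda\psi_{\nu,\lambda}\le-cs^{\nu-1}\quad\text{for }|\xi|<1.
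\end{equation}

\begin{lemma}\label{l.corr}
There is a unique $\Phi_1$, smooth in the open unit ball and continuous on its closure, with
\[
\cA_d\Phi_1=-ms\,\cQ\Phi_0\ \text{ for }|\xi|<1,\qquad\Phi_1=\Ga_1\ \text{ for }|\xi|=1.
\]
Let $\nu_1:=\beta$ if $m\ne1$, and $\nu_1:=3/2$ if $m=1$. Then $v_1:=\Phi_1-\Ga_1$ satisfies $|\nabla^jv_1|\le C_js^{\nu_1-j}$ on $\frac12\le|\xi|<1$ for all $j\ge0$. The function
\[
f_1:=\tfrac12\Delta\Phi_1+\cQ\Phi_0
\]
is $O(s^{\nu_1-2})$ and is not identically zero.
\end{lemma}
\begin{proof}
Fix a smooth $\chi$ equal to $1$ for $|\xi|\le\frac14$ and to $0$ for $|\xi|\ge\frac12$. Writing $\Phi_1=(1-\chi)\Ga_1+v$, we must solve $\cA_dv=F$ with zero boundary values. Here $F$ is smooth in the open ball, and $F=-ms\,\cQ v_0$ for $|\xi|\ge\frac12$ by the properties of $\Ga_1$. Thus $|\nabla^jF|\le C_js^{\nu_1-1-j}$. (When $m=1$, use that $v_0$ is smooth up to the sphere from inside.)

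The positive strict supersolution $\psi_{\nu_1,d}$ gives the maximum principle, and hence solvability of the Dirichlet problem, on each smaller concentric ball. The solutions with zero boundary values are bounded in absolute value by $C\psi_{\nu_1,d}$. Divide the equation by $s$ and rescale a ball of radius $s(\xi)/10$ about $\xi$ to unit size. The result is uniformly elliptic, with coefficients bounded in every $C^j$. Interior Schauder estimates \cite[Chapter~6]{GT} now give a subsequential limit $v$ with $|\nabla^jv|\le C_js^{\nu_1-j}$. Uniqueness follows from the maximum principle, since $1+M\psi_{1,d}$ is a supersolution for large $M$. Near the sphere $f_1=\frac12\Delta v_1+\cQ v_0$, which gives the bound on $f_1$.

Define $G_1:=R^{-d}\Phi_1(x/R)$ and $U_1:=R^{-d-2}f_1(x/R)$. By \eqref{e.lin},
\begin{equation}\label{e.G1}
U_1=\tfrac12\Delta G_1+\cQ G_0,\qquad\partial_tG_1=(m+1)U^mU_1 .
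\end{equation}
Hence $\partial_tU_1=\frac{m+1}2\Delta(U^mU_1)+\cQ U^{m+1}$. At the origin $\cQ s^{\beta+1}=\frac12\beta(\beta+1)\Ex|E|^4\ne0$, so $f_1\not\equiv0$.
\end{proof}

\subsection{An approximate solution of the scheme.}
Let $V_1:=G_1-\Ga_1$, $Z^n:=g*\mu^n-\Ga_0-\Ga_1$ and $\nu:=\beta-\eta$. For $|x|<R=R_n$, define
\[
\tilde G^n:=G_0+G_1+(1-\chi(\xi))Z^n,\qquad\Psi^n:=2^\eta bR^{-d-\eta}\psi_{\nu,d+\eta}(\xi),
\]
where functions of $t$ are evaluated at $t=n$. Thus
\begin{equation}\label{e.outer}
\tilde G^n=g*\mu^n+V_0+V_1\quad\text{for }|x|\ge R/2 .
\end{equation}
Also $\Psi^n\asymp Uy^{-\eta}$, and $\Psi^n=(1+o(1))\ve y^\nu$ as $n\to\infty$ for bounded $y>0$.

\begin{lemma}\label{l.res}
If $y$ and $n_0$ exceed suitable constants, then
\begin{align}
L\tilde G^n&=U+U_1+O(Uy^{-2-\eta}),\qquad U_1=O(Uy^{-2}),\label{e.r1}\\
\tilde G^{n+1}-\tilde G^n&=\vp(U)+\vp'(U)U_1+O(U^{m+1}y^{-2-\eta}),\label{e.r2}\\
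\Psi^{n+1}-\Psi^n-\vp'(U)L\Psi^n&\ge c_1U^{m+1}y^{-2-\eta},\qquad L\Psi^n=O(Uy^{-2-\eta}).\label{e.r3}
\end{align}
\end{lemma}
\begin{proof}
Suppose first that $|x|\le3R/4$, so $y\asymp R$. Taylor's formula gives $L(G_0+G_1)=U+U_1+O(R^{-d-4})$. Where $|x|\asymp R$, Lemmas~\ref{l.frozen} and~\ref{l.green} show that $Z^n=O(R^{-d-\eta})$ and that its first differences are $O(R^{-d-1-\eta})$. There also $LZ^n=\mu^n+O(R^{-d-4})$ and $Z^{n+1}-Z^n=O(R^{-\gamma(m+1)})$. Hence $L((1-\chi)Z^n)=O(R^{-d-2-\eta})$, and the time increment of $(1-\chi)Z^n$ is $O(R^{-d-\eta}/n)$. With \eqref{e.G1} this gives \eqref{e.r1} and \eqref{e.r2}.

For $|x|\ge3R/4$ we use \eqref{e.outer}. We have $|\nabla^jV_0|\le C_jUy^{2-j}$ and $|\nabla^jV_1|\le C_jUy^{-j}$, and each time derivative costs a factor $O(\dot R/y)$. So $L\tilde G^n=\mu^n+U+U_1+O(Uy^{-4})$, and
\[
\tilde G^{n+1}-\tilde G^n=\vp(\mu^n)+\partial_t(G_0+G_1)+O(U^{m+1}\dot R/y).
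\]
Now apply \eqref{e.small}.

Finally, \eqref{e.lin} and \eqref{e.psi} give $\partial_t\Psi-\frac12\vp'(U)\Delta\Psi\ge ct^{-1}R^{-d-\eta}s^{\nu-1}\asymp U^{m+1}y^{-2-\eta}$. Since $|\nabla^j\Psi|\le C_jUy^{-\eta-j}$, the discretization errors are smaller than this by a factor $O(y^{-2}+\dot R/y)$.
\end{proof}

\section{Barriers and the proof of Theorem~\ref{t.bulk}}\label{s.bulk}
\subsection{Sandwiching the potential.}
\begin{prop}\label{p.pot}
There are $Y$, $n_0$, $C$ and $c$ such that for all $n\ge n_0$,
\[
|G^n-\tilde G^n|\le CUy^{-\eta}\ \text{ if }y\ge Y,\qquad 0\le W^n\le C\ve_ne^{cy}\ \text{ if }y\le2Y .
\]
\end{prop}
\begin{proof}
We choose a small $\delta$, then a profile $\bar H$, then a large $Y$, and last a large $n_0$.

\emph{Step 1: an inner supersolution.} Let $M:=\delta Y^{2+\eta}$ and $G_+^n:=\tilde G^n+M\Psi^n$. For $y\ge Y/2$ we have $My^{-2-\eta}\le8\delta$, so $|LG_+^n-U|\le U/2$ when $\delta$ is small and $Y$ is large. Expanding $\vp$ to second order about $U$ and using Lemma~\ref{l.res}, we get
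\[
G_+^{n+1}-G_+^n-\vp(LG_+^n)\ge(c_1M-C\delta M-C)\,U^{m+1}y^{-2-\eta}\ge0\qquad(y\ge Y/2).
\]

\emph{Step 2: an outer supersolution.} Let $\varrho_\sigma$ be the logistic density with scale $\sigma$, and for $0<\lambda<1$ set
\[
\bar H:=\lambda\,H_0(\cdot+3\omega\delta/4)*\varrho_\sigma .
\]
We have $\omega H_0'(1)=1$ and $\omega H_0'(2)=2^{\beta+1}>2^{\nu+1}$. So if $\delta$ is small, and then $\sigma$ and $1-\lambda$ are small,
\begin{equation}\label{e.cross}
\bar H(1)<H_0(1)+\delta,\qquad\bar H(2)>H_0(2)+2^\nu\delta .
\end{equation}
For $z\le4$ we have $\bar H(z)\asymp\bar H'(z)\asymp\bar H''(z)\asymp e^{z/\sigma}$ and $|\bar H'''|\le C\bar H$. Jensen's inequality gives
\begin{equation}\label{e.jensen}
(\tfrac12\bar H'')^{m+1}\le\lambda^m\omega\bar H'.
\end{equation}
Put $J^n:=\ve_nY^{\beta+2}\bar H(y/Y)$. For $y\le2Y$, Taylor's formula and \eqref{e.ids} give
\begin{align*}
LJ^n&=\ve Y^\beta\,\tfrac12\bar H''(y/Y)\,\big(1+O(1/Y)+o(1)\big),\\
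J^{n+1}-J^n&=\ve^{m+1}Y^{\beta+1}\,\omega\bar H'(y/Y)\,(1+o(1)),
\end{align*}
where $o(1)\to0$ uniformly as $n\to\infty$ with $Y$ fixed. In the same region $\mu^n=o(\ve)$, because $\gamma>d+\beta$. For $u,v\ge0$ and $\vt>0$ we have $(u+v)^{m+1}-u^{m+1}\le(1+\vt)v^{m+1}+C_\vt u^mv$. Since $\lambda<1$, \eqref{e.jensen} now yields
\[
J^{n+1}-J^n\ge\vp(\mu^n+LJ^n)-\vp(\mu^n)\qquad(y\le2Y)
\]
for large $Y$ and $n_0$. That is, $G_{\rm out}^n:=g*\mu^n+J^n$ is a supersolution for $y\le2Y$.

\emph{Step 3: gluing.} For $z:=y/Y\in[\frac12,3]$, \eqref{e.V0} and \eqref{e.outer} give
\[
G_+^n-g*\mu^n=\ve Y^{\beta+2}\big(H_0(z)+\delta z^\nu+O(Y^{-2})+o(1)\big).
\]
By \eqref{e.cross}, for large $Y$ and $n_0$,
\begin{equation}\label{e.glue}
G_{\rm out}^n\le G_+^n\ \text{ if }Y-r-1\le y\le Y,\qquad G_+^n\le G_{\rm out}^n\ \text{ if }2Y\le y\le2Y+r .
\end{equation}
We claim that $G^n\le G_+^n$ where $y\ge Y$, and $G^n\le G_{\rm out}^n$ where $y\le2Y$. If this holds at time $n$, then \eqref{e.glue} extends the two inequalities to $y\ge Y-r-1$ and to $y\le2Y+r$, respectively. As $0\le R_{n+1}-R_n\le1$, monotonicity of \eqref{e.pot} gives the claim at time $n+1$.

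At time $n_0$ we have $G^{n_0}=g*\mu\le G_{\rm out}^{n_0}$, and it remains to check that $g*\mu\le\tilde G^{n_0}$ for $y\ge Y$. If $|x|\ge R/2$, the difference is $V_0+V_1\ge U(cy^2-C)\ge0$. If $r_0\le|x|\le R/2$, with $r_0$ a large constant, it is $V_0+O(|x|^{-d})\ge0$. On $|x|\le r_0$, as $n_0\to\infty$, the function $\tilde G^{n_0}$ tends to $+\infty$ if $d\le2$, and to $0$ if $d\ge3$. In the latter case $g*\mu<0$. So the claim holds for large $n_0$, which we now fix.

\emph{Step 4: the lower bound.} Let $G_-^n:=\tilde G^n-M'\Psi^n$. By convexity, $\vp(LG_-^n)\ge\vp(U)+\vp'(U)(LG_-^n-U)$. Lemma~\ref{l.res} then shows that $G_-$ is a subsolution for $y\ge Y/2$, for every sufficiently large $M'$. Take $M'$ so large that $G_-^{n_0}\le G^{n_0}$ on the finite set $\{y\ge Y\}$, and that $V_0+V_1\le M'\Psi^n$ whenever $Y-r-1\le y\le Y$ and $n\geq n_0$. In this layer $G_-^n\le g*\mu^n\le G^n$. By induction $G_-^n\le G^n$ for $y\ge Y$.
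\end{proof}

Combining the proposition with \eqref{e.W} and \eqref{e.outer}, we obtain, for each fixed $K$ and large $n$,
\begin{equation}\label{e.ext}
p^n(x)\le C|x|^{-\gamma}+C_K\ve_ne^{cy}\qquad(y\le K).
\end{equation}

\subsection{From the potential to the mass function.}
\begin{proof}[Proof of Theorem~\ref{t.bulk}]
By \eqref{e.ext} it suffices to consider large $y$. Let $e^n:=G^n-\tilde G^n$ and $u^n:=Le^n=p^n-L\tilde G^n$. Since $L$ is a bounded operator of finite range, Proposition~\ref{p.pot} gives
\begin{equation}\label{e.boot}
|u^n|\le CUy^{-\sigma}
\end{equation}
with $\sigma=\eta$. By Lemma~\ref{l.res} and the mean value theorem,
\[
e^{n+1}-e^n=\fa\,u^n+O(U^{m+1}y^{-2-\eta}),\qquad\fa=\vp'(U)\big(1+O(y^{-\eta})\big).
\]
Fix $0<\vt<\eta/4$. We show that \eqref{e.boot} for some $\sigma\ge\eta$ implies \eqref{e.boot} with exponent $\min(\sigma+\vt/2,\,2+\eta-4\vt)$. Finitely many iterations and \eqref{e.r1} then prove the theorem with $\eta-4\vt$ in place of $\eta$. This suffices, since $\eta$ and $\vt$ are arbitrary.

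Fix $(x_0,N)$, and let $y_0$ and $U_0$ be the values of $y$ and $U$ there. Set
\[
\fa_0:=\vp'(U_0)\asymp\dot Ry_0,\qquad\rho:=y_0^{1-\vt},\qquad\tau:=\lceil y_0^{2-4\vt}/\fa_0\rceil .
\]
Then $\dot R\tau=O(y_0^{1-4\vt})$ and $\tau/N=O(y_0^{-4\vt})$. So for $|x-x_0|\le\rho$ and $N-\tau\le n\le N$, the ratios $y/y_0$, $U/U_0$ and $\fa/\fa_0$ are all $1+O(y_0^{-\vt})$. Let $\bar e^n:=e^n\ind_{\{|x-x_0|\le\rho\}}$ and $P:=I+\fa_0L$. We have $\bar e^{n+1}=P\bar e^n+F_1^n+F_2^n$, where
\[
|F_1^n|\le C\fa_0U_0\big(y_0^{-\sigma-\vt}+y_0^{-2-\eta}\big),\qquad|F_2^n|\le C\fa_0U_0\ind_{\{|x-x_0|\ge\rho-r\}} .
\]
Therefore
\[
u^N(x_0)=LP^\tau\bar e^{N-\tau}(x_0)+\sum_{j<\tau}LP^j\big(F_1^{N-1-j}+F_2^{N-1-j}\big)(x_0).
\]
By Lemma~\ref{l.kernel}, the first term is $O(U_0y_0^{-2-\eta+4\vt})$, and the terms with $F_1$ sum to $O(U_0(y_0^{-\sigma-\vt}+y_0^{-2-\eta})\log y_0)$. In at most $\tau$ steps, the walk with kernel $P$ has variance $O(y_0^{2-4\vt})$, and its increments are bounded. By Bernstein's inequality it travels a distance $\rho-2r$ with probability at most $C\exp(-cy_0^{2\vt})$. Hence the terms with $F_2$ sum to $O(U_0y_0^{-3})$. This is the required improvement.
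\end{proof}

\section{The travelling wave and the proof of Theorem~\ref{t.edge}}\label{s.edge}
\subsection{Rigidity of approximate fronts.}
In this subsection $K$ is large, $T:=K^{\beta+2}$, and $y:=t-\theta\cdot z$ for $(z,t)\in\La\times\R$.

\begin{define}
A function $H(z,t)$, Lipschitz in $t$, is an \emph{$(A,K,\theta)$-front} if the following hold for $|z|\le2T$ and $|t|\le3T$.
\begin{enumerate}
\item[(i)] $|H-H_0(y)|\le A(1+y)^\beta$ if $0\le y\le3K$, and $|H|\le Ae^{y/A}$ if $y\le0$.
\item[(ii)] $|\omega\partial_tH-(LH)_+^{m+1}|\le T^{-2}$ for almost every $t$ with $y\le2K$.
\end{enumerate}
\end{define}

\begin{lemma}\label{l.slide}
If $H$ and $\tilde H$ are $(A,K,\theta)$-fronts and $K\ge K_0(A)$, then
\[
|H(z,t)-\tilde H(z,t)|\le C_A(1+t_+)^{\beta+1}/K\qquad\text{for }|z|\le r,\ |t|\le K/2 .
\]
\end{lemma}
\begin{proof}
For $|z|\le T$ and $y\le2K$, (i) and (ii) give $LH=O((1+y_+)^\beta)$ and $\partial_tH=O((1+y_+)^{\beta+1})$, and likewise for $\tilde H$. Let $u(z,t):=H(z,t)-\tilde H(z,t+C_1/K)$. By (i), $u\le CK^\beta$ for $y\le K+r$. Since $\omega H_0'(K)=K^{\beta+1}$, we can choose $C_1$ so that $u\le0$ for $K\le y\le K+r$. In
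\[
\Omega:=\{|z|\le T,\ -2T\le t\le K,\ y\le K\}
\]
we have $\omega\partial_tu\le\fa Lu+2T^{-2}$, with $0\le\fa\le CK$. Define
\[
B:=C_2K^\beta T^{-2}\big(1+|z|^2+C_3K(t+2T)\big).
\]
For large $C_2$ and $C_3$ we have $\omega\partial_tB\ge\fa LB+2T^{-2}$ in $\Omega$. Also $u\le B$ at the spatial neighbours of $\Omega$ which lie outside it, and on the bottom $t=-2T$, where $y\le-T$. If $(z,t)\in\Omega$, then $\{z\}\times[-2T,t]\subset\Omega$. So $v(t):=\max_{z:(z,t)\in\Omega}(u-B)_+$ satisfies $v(t)\le CK\int_{-2T}^tv$, and $v=0$ by Gr\"onwall's inequality.

Thus $u\le CK^{\beta+1}/T=C/K$ for $|z|\le r$ and $|t|\le K/2$. Remove the time shift using the bound on $\partial_t\tilde H$, and exchange the roles of $H$ and $\tilde H$.
\end{proof}

\subsection{The proof of Theorem~\ref{t.edge}.}
\emph{Step 1: the scheme produces fronts.} Let $K:=R_N^\vt$, with $\vt>0$ small and $N$ large. Take a site $x_0$ for which $y_0:=R_N-|x_0|$ satisfies $|y_0|\le K/2$, and let $\theta:=x_0/|x_0|$. Define
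\[
H(z,t_n):=W^n(x_0+z)/\ve_N,\qquad t_n:=y_0+\dot R_N(n-N),
\]
and interpolate linearly in $t$. For $|z|,|t_n|\le4T$ we have
\[
R_n-|x_0+z|=t_n-\theta\cdot z+O(T^2/R_N),\qquad\ve_n/\ve_N=1+O(T/R_N).
\]
If $\vt$ is small, then Proposition~\ref{p.pot}, \eqref{e.V0} and \eqref{e.outer} give (i) on this range, with $A$ independent of $N$ and $x_0$. By \eqref{e.W} and $\dot R_N=\omega\ve_N^m$, for $t_n<t<t_{n+1}$,
\[
\omega\partial_tH=\big(\mu^n/\ve_N+LH(\cdot,t_n)\big)^{m+1}-(\mu^n/\ve_N)^{m+1}.
\]
Where $t-\theta\cdot z\le2K$, this differs from $(LH(\cdot,t))_+^{m+1}$ by $O(KR_N^{d+\beta-\gamma}+K^{\beta+2}\dot R_N)$. For small $\vt$ the error is at most $T^{-2}$. So $H$ is an $(A,K,\theta)$-front.

\emph{Step 2: existence and uniqueness.} Fix $\theta$, and apply Step~1 at a site nearest to $R_N\theta$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a solution $H$ of $\omega\partial_tH=(LH)_+^{m+1}$ on $\La\times\R$, which is an $(A,K,\theta)$-front for every $K$. The same is true of $H(\cdot+z_0,\cdot+\theta\cdot z_0)$ for each $z_0\in\La$. Letting $K\to\infty$ in Lemma~\ref{l.slide}, we find that $H(z,t)=H_\theta(t-\theta\cdot z)$ for a function $H_\theta$ on $\R$.

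Write $L_\theta h(y):=\Ex h(y+\theta\cdot E)-h(y)$, and set $w_\theta:=L_\theta H_\theta$. By \eqref{e.W}, $w_\theta$ is a limit of values of $p^n/\ve_n$. So it is nonnegative, and Theorem~\ref{t.bulk} gives $w_\theta=y^\beta+O(y^{\beta-2})$ for $y\ge1$, uniformly in $\theta$. It decays exponentially at $-\infty$ by (i). Applying $L_\theta$ to $\omega H_\theta'=w_\theta^{m+1}$ gives \eqref{e.wave}.

Conversely, let $w$ be as in the theorem, and put $\tilde H(y):=\omega^{-1}\int_{-\infty}^yw^{m+1}$. Integrating \eqref{e.wave} gives $L_\theta\tilde H=w$. Hence, for some $A'$, the function $\tilde H(t-\theta\cdot z)$ is an $(A',K,\theta)$-front for all $K$, and $\tilde H=H_\theta$ by Lemma~\ref{l.slide}. Similarly, if $\theta_j\to\theta$, every subsequential limit of $H_{\theta_j}$ equals $H_\theta$. This proves joint continuity.

\emph{Step 3: convergence.} Apply Lemma~\ref{l.slide} to the front of Step~1 and to $H_\theta(t-\theta\cdot z)$, at $t=y_0$. By \eqref{e.W},
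\[
p^N(x_0)/\ve_N=w_\theta(y_0)+O\big((1+(y_0)_+)^{\beta+1}R_N^{-\vt}+R_N^{d+\beta-\gamma}\big).
\]
For $y_0<-K/2$, both $p^N(x_0)/\ve_N$ and $w_\theta(y_0)$ are $O(R_N^{d+\beta-\gamma})$, by \eqref{e.ext} and (i). This proves \eqref{e.edge} for small $\delta$.

\emph{Step 4: the tail.} Since $H_\theta$ is nonnegative and nondecreasing, $w_\theta(y)\le H_\theta(y+r_\theta)$, and so $\omega H_\theta'(y)\le H_\theta(y+r_\theta)^{m+1}$. The function $M(y):=\sup_{u\le y}H_\theta(u)e^{-u/(2A)}$ tends to $0$ at $-\infty$. Integrating the last inequality gives $M(y)\le M(y+r_\theta)^{m+1}$ for all sufficiently negative $y$. Iteration yields $w_\theta(y)\le\exp(-c(m+1)^{|y|/r_\theta})$ as $y\to-\infty$.

For the lower bound, fix $y_1$ with $w_\theta(y_1)>0$, and let $\hat w(y):=w_\theta(y)\exp(\omega^{-1}\int_{-\infty}^yw_\theta^m)$. By \eqref{e.wave}, $\hat w$ is nondecreasing and $\hat w'(y)\ge c\,\hat w(y+r_\theta)^{m+1}$ for $y\le y_1$. Hence
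\[
\hat w(y-r_\theta+h)\ge c\,h\,\hat w(y)^{m+1}\qquad(y\le y_1,\ 0<h\le r_\theta).
\]
Iterate from $y_1$, using $h=2^{-k}r_\theta$ at the $k$th step. This gives $\hat w(y_1-(k-1)r_\theta)\ge\exp(-C(m+1)^k)$. As $\hat w\asymp w_\theta$ on $(-\infty,y_1]$, positivity and the lower bound follow.\qed

\subsection{The proof of Corollary~\ref{c.rates}.}
We have $|p^n-U|\le CR^{-d-\beta}y^{\beta-2}$ for $y\ge1$, and $|p^n-U|\le C\ve$ for $y\le1$. This gives the upper bound in the supremum norm. The lower bound holds because $f_1\not\equiv0$ and $w_\theta>0$ on $(-\infty,0]$.

To prove \eqref{e.tv}, fix a large $K$ and split $D_n$ into three parts. We use that a shell of unit width and radius $\rho\ge1$ contains $O(\rho^{d-1})$ sites. By \eqref{e.ext}, the sites with $y<-K$ contribute $O(e^{-cK}R^{-1-\beta})+o(R^{-2})$.

The sites with $y>K$ contribute
\[
\sum_{y>K}|U_1|+O\Big(R^{-1-\beta}\sum_{K\le j\le R}j^{\beta-2-\eta}\Big).
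\]
The error is $o(R^{-2})$ if $m<1$, and $O(K^{-\eta}R^{-\kappa})$ if $m\ge1$. If $m>1$, the first sum is $O(K^{\beta-1}R^{-\kappa})$. If $m\le1$, then $\nu_1>1$ in Lemma~\ref{l.corr}, and the first sum is a Riemann sum equal to $R^{-2}(|\La|^{-1}\int|f_1|+o(1))$.

By \eqref{e.edge}, the remaining sites contribute $\ve\sum_{|y|\le K}|w_\theta(y)-y_+^\beta|+o(R^{-1-\beta})$, which is $o(R^{-\kappa})$ if $m<1$. For $d=1$ the sum is a truncation of $\Theta_n$. For $d\ge2$ and $F$ smooth with compact support in $S^{d-1}\times\R$, we have
\[
R^{1-d}\sum_xF(\theta,y)\to|\La|^{-1}\iint F\,dy\,d\theta .
\]
Indeed, in the Poisson summation formula the term with frequency $k\ne0$ tends to zero by the Riemann--Lebesgue lemma, since $k\cdot\theta$ has an absolutely continuous distribution. Integration by parts bounds that term by $C|k|^{-d-1}$, uniformly in $R$. By approximation the limit also holds for $F=|w_\theta(y)-y_+^\beta|\ind_{\{|y|\le K\}}$.

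Now let $K\to\infty$. For $m\ge1$ the sums and integrals defining $\Theta_n$ converge uniformly. This is clear when $m>1$. When $m=1$ we have $U_1=o(\ve)$ for fixed $y\geq 1$, so Theorem~\ref{t.bulk} gives $w_\theta(y)=y+O(y^{-1-\eta})$. Finally, $\Theta_n\ge c$ because $w_\theta$ is positive and continuous.\qed

\section{Relaxation of the tail condition and the proof of Theorem~\ref{t.main}}\label{s.relax}
Let $d=1$ and $\Ex|X_0|<\infty$. We return to the original labelling of time. Let $\hat p^n$ solve \eqref{e.rde} from a finitely supported law with the same mean as $\mu$, and let $\hat G^n:=g*\hat p^n$. The preceding results apply to $\hat p^n$, with any $\gamma$. Fix $n_1$ such that $p^{n_1},\hat p^{n_1}\le p_*$, and set
\[
A_*:=\limsup_{u\to\infty}u^\kappa\,\P(|X_0|>u),\qquad e^n:=G^n-\hat G^n,\qquad u^n:=Le^n=p^n-\hat p^n.
\]

\subsection{Stability with respect to the initial law.}
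\begin{lemma}\label{l.stabpot}
If $A_*<\infty$, then $\limsup_nR_n^{\kappa-1}\|e^n\|_\infty\le CA_*$.
\end{lemma}
\begin{proof}
Fix $A>A_*$. By Lemma~\ref{l.green}, $g(x)=|\La||x|+O((1+|x|)^{-3})$. For a centred variable $X$ and $x>0$ we have $\Ex|x-X|-x=2\Ex(X-x)_+$, and similarly for $x<0$. Since $|X_{n_1}-X_0|\le rn_1$, it follows that $e^{n_1}$ is bounded, and that $|e^{n_1}(x)|\le M|x|^{1-\kappa}$ for large $|x|$, where $M=CA$.

Take a smooth positive $\psi_0$ on $\R$ equal to $|\xi|^{1-\kappa}+|\xi|^{-\kappa}$ for $|\xi|\ge\frac12$. Then $\cA_{\kappa-1}\psi_0=-|\xi|^{-\kappa}$ for $|\xi|\ge1$. By \eqref{e.power}, $\cA_{\kappa-1}s^{\beta+1}=-(m+2-\kappa)s^{\beta+1}$ for $|\xi|<1$, and $m+2-\kappa>0$. Cutting $s^{\beta+1}$ off smoothly between $s=\sigma$ and $s=2\sigma$ changes the left side by $O(\sigma^\beta)$. So by adding to $\psi_0$ a large multiple of the cut-off function, and then taking $\sigma$ small, we obtain a smooth $\psi\ge\psi_0$ with
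\[
\cA_{\kappa-1}\psi\le-c(1+|\xi|)^{-\kappa}\quad\text{on }\R.
\]
Let $B^n:=MR_n^{1-\kappa}\psi(x/R_n)$, so that $LB^n=O(R^{-1-\kappa}(1+|\xi|)^{-\kappa})$. Since $\|\hat p^n-U\|_\infty=o(R^{-1})$, we have, uniformly in $x$,
\[
\vp(\hat p^n\pm LB^n)-\vp(\hat p^n)=\pm\big(\vp'(U)+o(R^{-m})\big)LB^n .
\]
The resulting error, and the discretization errors, are $o(n^{-1}R^{1-\kappa}(1+|\xi|)^{-\kappa})$. By \eqref{e.lin}, $\hat G^n+B^n$ is a supersolution and $\hat G^n-B^n$ is a subsolution for all $n\ge n_2$, if $n_2$ is large.

Enlarging $n_2$, we have $G^{n_1}\le\hat G^{n_2}+B^{n_2}$. Indeed, for $|x|\ge R_{n_2}/2$ we use $B^{n_2}\ge M|x|^{1-\kappa}$ and $\hat G^{n_2}\ge\hat G^{n_1}$. For the other sites, Proposition~\ref{p.pot} gives $\hat G^{n_2}-\hat G^{n_1}\ge cR_{n_2}$. Next, $G^{n_3}\ge\hat G^{n_2}-B^{n_2}$ for some $n_3$. This holds because $\hat G^{n_2}=\hat G^{n_1}$ outside a finite set, while $G^n$ increases pointwise to $\infty$ by Lemma~\ref{l.relax}. Both inequalities propagate in time. Since $\|\hat G^{n+1}-\hat G^n\|_\infty=O(R^{-m-1})$, the time shifts are negligible, and the lemma follows on letting $A\downarrow A_*$.
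\end{proof}

The classical $H^{-1}$ energy estimate (see \cite{Vaz}) converts this into an $\ell^1$ bound away from the free boundary. To avoid any loss, we also show that only a small fraction of $|u^n|$ lies near the free boundary.

\begin{prop}\label{p.stab}
If $A_*<\infty$, then $\limsup_nR_n^\kappa\|p^n-\hat p^n\|_1\le CA_*$.
\end{prop}
\begin{proof}
Let $N$ be large, and write $R=R_N$, $\delta_N:=\|u^N\|_1$ and $\epsilon_N:=\|e^N\|_\infty/R$. Both $\|u^n\|_1$ and $\|e^n\|_\infty$ are nonincreasing in $n\geq n_1$. Let $\av{h}:=N^{-1}\sum_{N\le n<2N}\sum_xh^n(x)$, and recall that $s=1-x^2/R_n^2$. Fix a small $\sigma>0$. We estimate $\av{|u|}$ in three regions.

\emph{The region $s\ge\sigma$.} Let $F^n:=\vp(p^n)-\vp(\hat p^n)$. It has the sign of $u^n$, and $|F|\asymp(\hat p^m+|u|^m)|u|$ and $|F|\le|u|/2$. Since $e^n$ is bounded and $u^n\in\ell^1$, summation by parts with a cutoff gives
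\[
\mathcal E_n:=-\langle e^n,u^n\rangle=\tfrac12\sum_x\Ex\big(e^n(x+E)-e^n(x)\big)^2\ge0 .
\]
Also $\mathcal E_n-\mathcal E_{n+1}=2\langle F^n,u^n\rangle+\langle F^n,LF^n\rangle\ge\langle F^n,u^n\rangle$, and $\mathcal E_N\le R\epsilon_N\delta_N$. As $N\asymp R^{m+2}$,
\[
\av{(\hat p^m+|u|^m)u^2}\le CR^{-m-1}\epsilon_N\delta_N .
\]
We have $\hat p^n\ge c_\sigma/R$ where $s\ge\sigma$. The Cauchy--Schwarz and H\"older inequalities therefore give
\begin{equation}\label{e.energy}
\av{|u|\ind_{\{s\ge\sigma\}}}\le C_\sigma\sqrt{\epsilon_N\delta_N},\qquad R^m\av{|u|^{m+1}}\le C\epsilon_N^{m/(m+1)}\delta_N=o(1)\delta_N.
\end{equation}

\emph{The region $s\le-\sigma$.} Let $\zeta\geq 0$ be a smooth function of $s$, equal to $1$ for $s\le-\sigma$ and to $0$ for $s\ge-\sigma/2$. Then $\langle\zeta,|u^n|\rangle\le\langle\zeta,u^n\rangle+2\langle\zeta,\hat p^n\rangle$, and $\langle\zeta,u^n\rangle=\langle\zeta-1,u^n\rangle=\langle L\zeta,e^n\rangle$. Using \eqref{e.ext} for $\hat p^n$, we get
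\[
\av{|u|\ind_{\{s\le-\sigma\}}}\le C_\sigma(\epsilon_N+R^{-3}).
\]

\emph{The region $|s|\le\sigma$.} Let $0<\lambda\le\frac12$. Define $h$ by $h(-2)=0$ and $h'(s)=\zeta_0(s)(s^2+\sigma^2)^{-\lambda/2}$, where $\zeta_0$ is smooth and nondecreasing, vanishes for $s\le-2$, and equals $1$ for $s\ge-1$. Then $h(1)\le C$ uniformly in $\sigma$, $h''\ge0$ for $s\le0$, and $sh''\ge-\lambda h'$ for $s\ge0$. Write $h^n(x):=h(1-x^2/R_n^2)$. Testing \eqref{e.kato} against $h(1)-h^{n+1}\ge0$ and summing over $n$ gives
\[
N\av{|u^n|(h^{n+1}-h^n)+|F^n|\,Lh^{n+1}}\le h(1)\delta_N .
\]
As $N\to\infty$ with $\sigma$ fixed, we have, uniformly in $x$,
\begin{gather*}
n(h^{n+1}-h^n)=2\alpha\xi^2h'+o(1),\qquad R_n^2Lh^{n+1}=2\xi^2h''-h'+o(1),\\
|F|\le CR^{-m}(s_++o(1))|u|+C|u|^{m+1}.
\end{gather*}
With the second bound in \eqref{e.energy}, this yields
\[
\av{|u|\,h'(s)\,\big(c\xi^2-C(\lambda+s_+)\big)}\le(C+o(1))\delta_N,
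\]
where $c$ and $C$ do not depend on $\sigma$ or $\lambda$. Choose $\lambda$ and $s_1>0$ so that $c\xi^2-C(\lambda+s_+)\ge c/2$ for $s\le s_1$. For $s\ge s_1$ we have $h'\le s_1^{-\lambda}$. Hence, if $\sigma<s_1$ and $N$ is large, $\av{|u|\ind_{\{|s|\le\sigma\}}}\le C\sigma^\lambda\delta_N$.

We now fix $\sigma$ small and add the three estimates. For large $N$,
\[
\delta_{2N}\le\av{|u|}\le\tfrac14\delta_N+C(\epsilon_N+R_N^{-3}).
\]
Since $R_{2N}^\kappa\le2R_N^\kappa$, iteration and Lemma~\ref{l.stabpot} prove the result along powers of two. Monotonicity of $\delta_N$ extends it to all $N$.
\end{proof}

\subsection{The proof of Theorem~\ref{t.main}.}
Corollary~\ref{c.rates}, applied to $\hat p^n$, and Proposition~\ref{p.stab} show that $D_n=O(R_n^{-\kappa})$ if $A_*<\infty$, and that \eqref{e.tv} holds if $A_*=0$. We claim that for every $\mu$ and all large $N$,
\begin{equation}\label{e.lower}
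D_N\ge\P(|X_N|>R_N)\ge\tfrac12\P(|X_0|>3R_N).
\end{equation}
This shows that $A_*<\infty$ is necessary. It also shows that $D_n=o(R_n^{-\kappa})$ would force $A_*=0$, and then \eqref{e.tv} gives a contradiction. So it remains to prove the second inequality in \eqref{e.lower}, the first being immediate.

Let $\tilde p^n\le p^n$ evolve under $\cS$ from $\tilde p^{n_1}:=p^{n_1}\ind_{\{2R_N<|x|\le\rho\}}$. Let $M$ be its mass, which we may assume is positive. Then $\tilde p^n/M$ is the law of a martingale $Y_n$ which steps from $x$ with probability $\tilde p^n(x)^m$. Put $v^2:=\Ex(Y_N-Y_{n_1})^2$. With sums over $n_1\le n<N$ and all $x$, we have $Mv^2=\sum(\tilde p^n)^{m+1}$. As in Lemma~\ref{l.relax}, and because $g$ is Lipschitz,
\[
\sum(\tilde p^n)^{m+2}\le\langle\tilde p^N,g*\tilde p^N\rangle-\langle\tilde p^{n_1},g*\tilde p^{n_1}\rangle\le CM^2v .
\]
H\"older's inequality gives $Mv^2\le(NM)^{1/(m+1)}(CM^2v)^{m/(m+1)}$, that is, $v^{m+2}\le CNM^m$. Since $M\to0$ as $N\to\infty$, uniformly in $\rho$, we have $v=o(R_N)$. By Chebyshev's inequality, $\P(|X_N|>R_N)\ge M/2$. Letting $\rho\to\infty$ and using $|X_{n_1}-X_0|\le rn_1$ proves \eqref{e.lower}.\qed

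\section{Extensions and optimality}\label{s.ext}
\subsection{Arbitrary initial laws.}
For any $\mu$, Lemma~\ref{l.relax} allows us to approximate some $p^{n_1}$ in $\ell^1$ by finitely supported laws bounded by $p_*$. By \eqref{e.kato} and Corollary~\ref{c.rates}, it follows that $\sum_x|p^n(x)-U(x,n)|\to0$, with no moment assumption and no centring. In particular, our results contain the distributional limit theorems of \cite{ABL} and \cite{ABCL}.

\subsection{The hypotheses.}
Suppose that $\mu(x)\asymp|x|^{-\gamma}$ at infinity, with $\gamma>d+1$; the same then holds for $p^{n_1}$. Compare $p^n$ with the solution started at time $n_1$ from $cR_N^{-\gamma}\ind_{\{3R_N\le|x|\le4R_N\}}$. Its particles have mean square displacement $O(NR_N^{-\gamma m})=o(R_N^2)$ by time $N$, so
\[
\P(2R_N\le|X_N|\le5R_N)\ge cR_N^{d-\gamma}.
\]
Thus \eqref{e.edge} fails if $\gamma\le d+\beta$, and \eqref{e.tv} fails if $\gamma<d+\kappa$. For $m\le1$, the exponent in \eqref{e.tail} therefore cannot be lowered without losing one of these conclusions. For $d\ge2$ we have not obtained a necessary and sufficient condition like that of Theorem~\ref{t.main}.

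Finally, Theorem~\ref{t.bulk} cannot hold with $\eta>dm$. Applying it both to $\mu$ and to the law of $X_1$, which have the same mean and the same $f_1$, would give $U(x,n+1)-U(x,n)=o(U(x,n)/n)$ for fixed $x$, and this is false.

\appendix
\section{Facts about the linear random walk}
Expansions of lattice Green functions are classical \cite{FU,KS,Uch}. We include a short proof of the form used above.

\begin{lemma}\label{l.green}
There is an even $g:\La\to\R$ with $Lg=\delta_0$ and $g=\Ga_0-\cQ\Ga_*+O(|x|^{-d-2})$. If $d\ge3$, then $g<0$.

Let $\gamma$ and $\eta$ be as in Theorem~\ref{t.bulk}. Let $\pi$ be a law on a translate of $\La$, with mean zero, whose covariance differs from $S$ by a multiple of the identity, and with $\pi(x)\le C_0(1+|x|)^{-\gamma}$. Then $Z:=g*\pi-\Ga_0-\Ga_1$ satisfies, for large $|x|$ and $z\in\operatorname{supp}q$,
\[
|Z(x)|\le C|x|^{-d-\eta},\qquad|Z(x+z)-Z(x)|\le C|x|^{-d-1-\eta},
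\]
where $C$ depends on $\pi$ only through $C_0$.
\end{lemma}
\begin{proof}
Regard $\Ga:=\Ga_0-\cQ\Ga_*$ as a tempered distribution. Let $\zeta$ be an even Schwartz function whose Fourier transform has small support and equals $1$ near $0$. Then $\zeta*\Ga-\Ga$ decays faster than any power, so $L(\zeta*\Ga)=O(|x|^{-d-4})$ is integrable. With $Q(k):=\frac1{24}\Ex(k\cdot E)^4$, its Fourier transform is
\[
|\La|\,\hat\zeta(k)\,(\hat q(k)-1)\Big(-\frac2{|k|^2}-\frac{4Q(k)}{|k|^4}\Big)=|\La|\,\hat\zeta(k)\big(1+O(|k|^4)\big).
\]
Let $g^\flat$ be the restriction of $\zeta*\Ga$ to $\La$. By Poisson summation, $(1-\widehat{Lg^\flat})/(\hat q-1)$ is smooth away from $0$ on the dual torus, and its $j$th derivatives are $O(|k|^{2-j})$ near $0$. A dyadic decomposition shows that its Fourier coefficients are $O(|x|^{-d-2})$. Adding them to $g^\flat$ gives $g$. If $d\ge3$, then $g\to0$ at infinity, and $g<0$ by the strong maximum principle.

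Split $\sum_{x'}g(x-x')\pi(x')$ at $|x'|=|x|/2$. The outer part is $O(|x|^{2-\gamma}\log|x|)$. In the inner part, expand $\Ga_0$ to second order and $\cQ\Ga_*$ to order zero about $x$. The remainders sum to $O(|x|^{-d-\eta})$, since $\pi$ has a bounded moment of order $2+\eta$. Completing the truncated moments costs $O(|x|^{2-\gamma}\log|x|)$. This proves the bound on $Z$. The same argument applied to $g(\cdot+z)-g$ gains a factor $|x|^{-1}$ in each of these errors. The remainder $O(|x|^{-d-2})$ in the expansion of $g$ is admissible in both cases, because $\eta<1$.
\end{proof}

\begin{lemma}\label{l.kernel}
If $0<\fa\le\frac12$ and $P:=I+\fa L$, then $\|LP^j\|_{\ell^\infty\to\ell^\infty}\le C/(1+\fa j)$, where $C$ depends only on $q$.
\end{lemma}
\begin{proof}
Let $\nabla_zh:=h(\cdot+z)-h$ for nonzero $z\in\operatorname{supp}q$. The step law of $P$ is a mixture giving weight $\fa q(z)$ to the uniform law on $\{0,z\}$. Condition on the number $k$ of times this component is used in $j$ steps. The $\mathrm{Binomial}(k,\frac12)$ law is within $C(1+k)^{-1/2}$ in $\ell^1$ of its unit shift. Averaging over $k$ gives $\|\nabla_zP^j\|\le C(1+\fa j)^{-1/2}$. Now use $L=-\frac12\sum_zq(z)\nabla_z\nabla_{-z}$, and split the $j$ steps into two halves.
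\end{proof}

\end{document}
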